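\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\II}{\mathcal I}
\newcommand{\MM}{\mathfrak M}
\newcommand{\FF}{\mathscr F}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The density theorem in the parabolic space]{A short proof of the $1$-codimensional density theorem in the parabolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

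\begin{abstract}
Merlo, Mourgoglou and Puliatti proved that a Radon measure on the parabolic space $\PP^n$ has positive and finite $(n+1)$-density for the Kor\'anyi metric if and only if it is rectifiable. We give a short and self-contained proof of their theorem. The main step is to isolate the flat measures among the uniform ones. We do so by analytic continuation: a non-flat uniform measure which charges one sheet of a quadric contains both sheets in its support, and then it has too much mass to be close to a plane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{density problem} asks what can be said about a Radon measure $\phi$ for which $r^{-\alpha}\phi(B(z,r))$ has a positive and finite limit as $r\to0$ at $\phi$-almost every $z$. In Euclidean spaces it was studied by A.~Besicovitch \cite{Bes}, J.~Marstrand \cite{Mar61,Mar64} and P.~Mattila \cite{Mat75}, and it was settled by D.~Preiss \cite{Pre}: the limit exists in this sense exactly when $\alpha$ is an integer and $\phi$ is $\alpha$-rectifiable. An exposition can be found in \cite{DeL}. Preiss's argument depends on the scalar product, and new ideas were needed when A.~Merlo \cite{Mer22,Mer23} extended the theorem to $1$-codimensional measures in the Heisenberg groups.

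This note concerns the \emph{parabolic space} $\PP^n=\R^n\times\R$, $n\geq 1$, with the metric given by the Kor\'anyi norm
\[
\|z\|\coloneqq\bigl(|z_H|^4+z_T^2\bigr)^{1/4},\qquad z=(z_H,z_T)\in\R^n\times\R.
\]
Its Hausdorff dimension is $n+2$. Rectifiable sets in $\PP^n$ were introduced by Mattila \cite{Mat22}, who asked whether they are characterized by densities. In codimension $1$ the question was answered by A.~Merlo, M.~Mourgoglou and C.~Puliatti; see \cite{Mat26} for a recent survey. The terminology in their theorem is recalled in \S\ref{sub:rect}.

\begin{theorem}[{\cite[Theorem 1.1]{MMP}}]\label{thm:main}
For a Radon measure $\phi$ on $\PP^n$ the following conditions are equivalent.
\begin{itemize}
\item[(i)] $\phi\ll\HH^{n+1}$ and $\phi$ is $\mathscr P_{n+1}$-rectifiable.
\item[(ii)] $\phi\ll\HH^{n+1}$ and $\phi$ is concentrated on an LG-rectifiable set of dimension $n+1$. Equivalently, $\phi\ll\HH^{n+1}$ and countably many graphs of Lipschitz functions with the Rademacher property cover $\phi$-almost all of $\PP^n$.
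\item[(iii)] The limit $\lim_{r\to0}r^{-(n+1)}\phi(B(z,r))$ exists in $(0,\infty)$ for $\phi$-almost every $z$.
\end{itemize}
\end{theorem}

Our purpose is to prove Theorem \ref{thm:main} in a few pages, using only textbook facts on the differentiation of measures and on analytic functions.

The deep implication is (iii)$\Rightarrow$(i), and in proving it one may assume that the density equals $1$. As in \cite{Pre,MMP}, one shows separately that the tangent measures are flat and that flat tangents are unique. The second of these statements is a criterion of Marstrand--Mattila type.

\begin{theorem}\label{thm:MM}
Suppose that at $\phi$-almost every point the $(n+1)$-density of $\phi$ equals $1$ and all the tangent measures of $\phi$ are flat. Then $\phi$ has exactly one tangent measure at $\phi$-almost every point.
\end{theorem}

The idea behind it is due to Marstrand and Mattila \cite{Mar61,Mat75}: a set with flat tangents has a projection with almost no holes, and this leaves no mass available for tilted tangent planes. See also \cite[Chapter 16]{Mat95}, \cite[Section 5]{Pre} and \cite[Section 4]{MMP}. Since we have the density at our disposal, we can replace the usual stopping and covering arguments by the maximal inequality and one blowup.

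The tangents of a measure with density $1$ are \emph{uniform} measures. Preiss's connectedness argument reduces their flatness to the following gap theorem, which plays the role of property (\textbf{P}) in \cite{MMP}.

\begin{theorem}\label{thm:gap}
The set of flat measures has a weak* neighbourhood $\mathcal N$ such that every $(n+1)$-uniform measure on $\PP^n$ with a blowdown in $\mathcal N$ is flat.
\end{theorem}

This is the hardest part of \cite{MMP}. There, an expansion of the moments places the support in a quadric, and the uniform measures on quadrics are then classified. The classification requires a representation of uniform measures as surface measures, a three-term expansion of the area of small balls on a quadric, an analysis of the resulting equation for the eigenvalues, and the theorem of Kowalski and Preiss \cite{KoP}.

We need none of these tools. Taylor's formula gives the quadric, and when the blowdown is close to the plane $\{z_1=0\}$ the quadric consists of two sheets $z_1=\ell\pm\sqrt q$ lying close to that plane. The support is also the common zero set of a family of entire functions. An entire function which vanishes on one sheet vanishes on the other, unless the sheets are planes. So a non-flat measure occupies both sheets. It then has at least twice the mass of the plane that it approximates, which is absurd.

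This two-sheet argument is the main new ingredient, and the facts that feed into it are known. The analyticity of the support is an idea of B.~Kirchheim and Preiss \cite{KiP}, adapted to the Kor\'anyi norm by V.~Chousionis and J.~Tyson \cite{CT}. The quadric is the one found in \cite{MMP}, following \cite{Pre,Mer22}. Our derivation of it, by a second-order expansion along a single blowdown sequence, parallels \cite[Section 2]{Pig}, where A.~Pigati simplifies the proof of the Euclidean theorem. The rigidity step in \cite{Pig} is different from ours: it uses the semigroup property of the Gaussian kernel, which is not available for the kernel $e^{-\|z\|^4}$. The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are in substance due to Mattila \cite{Mat22}. All of these facts are proved below.

We only address Theorem \ref{thm:main}. The other results of \cite{MMP}, such as the Marstrand--Mattila criterion in every codimension and the applications to quantitative rectifiability, are not reproved here.

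\subsection*{Structure of the paper}
\textit{Section \ref{sec:prel}} fixes the notation and recalls the basic properties of blowups. In \textit{Section \ref{sec:analytic}} we show that uniform measures have analytic support, deduce that each of them has a flat tangent somewhere, and treat the uniform measures on $\PP^1$. Theorem \ref{thm:MM} is proved in \textit{Section \ref{sec:MM}} and Theorem \ref{thm:gap} in \textit{Section \ref{sec:quadric}}. Finally, \textit{Section \ref{sec:proof}} contains the proof of Theorem \ref{thm:main}.

\section{Preliminaries and notation}\label{sec:prel}

Throughout the paper $h\coloneqq n+1$.

\subsection{The parabolic space and flat measures}
The distance on $\PP^n$ is $\|z-z'\|$, and it is homogeneous with respect to the dilations $\delta_r(z)\coloneqq(rz_H,r^2z_T)$. Closed balls $B(z,r)$, open balls $U(z,r)$, Lipschitz maps and the Hausdorff measure $\HH^h$ all refer to this distance. We identify $e\in\R^n$ with $(e,0)\in\PP^n$.

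The homogeneous subgroups of dimension $h$ are the \emph{vertical hyperplanes}
\[
V_e\coloneqq\{z\in\PP^n:\langle z_H,e\rangle=0\},\qquad e\in\mathbb S^{n-1};
\]
see \cite[Section 2]{Mat22}. The linear projection $\pi_e(z)\coloneqq z-\langle z_H,e\rangle e$ onto $V_e$ is $1$-Lipschitz and commutes with the dilations. Let $\sigma_e$ be the Lebesgue measure on $V_e$, normalized so that $\sigma_e(B(0,r))=r^h$. The normalizing constant does not depend on $e$, and $\sigma_e$ is a positive multiple of $\HH^h\llcorner V_e$. We call \emph{flat} the elements of $\MM\coloneqq\{\sigma_e:e\in\mathbb S^{n-1}\}$.

The Jacobian of $\pi_e\colon V_w\to V_e$ is $|\langle w,e\rangle|$, and when it vanishes $V_w$ contains the line $\R e$. Hence, for $v\in V_e$ and $\lambda>0$,
\begin{equation}\label{eq:tilt}
\sigma_w\bigl(\pi_e^{-1}(U(v,\lambda))\bigr)=
\begin{cases}
\lambda^h/|\langle w,e\rangle|&\text{if }\langle w,e\rangle\neq0,\\
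\infty&\text{if }\langle w,e\rangle=0\text{ and }\|v\|<\lambda.
\end{cases}
\end{equation}

\subsection{Densities and differentiation}
For a Radon measure $\phi$ we denote by $\Theta_*(\phi,z)$ and $\Theta^*(\phi,z)$ the lower and upper limits of $r^{-h}\phi(B(z,r))$ as $r\to0$, and by $\Theta(\phi,z)$ their common value if they agree. We say that $\phi$ has \emph{unit density} if $\Theta(\phi,\cdot)=1$ $\phi$-almost everywhere. If $\Theta^*(\phi,\cdot)<\infty$ $\phi$-almost everywhere, then $\phi\ll\HH^h$, by the definition of Hausdorff measure.

We use the differentiation theorem for asymptotically doubling measures in the following form; see \cite[2.8.17, 2.9.5, 2.9.7]{Fed} or \cite[Section 3.4]{HKST}.

\begin{theorem}\label{thm:diff}
Let $\mu,\nu$ be Radon measures on $\PP^n$, with $0<\Theta_*(\nu,\cdot)\le\Theta^*(\nu,\cdot)<\infty$ $\nu$-almost everywhere. Then for $\nu$-almost every $z$ the ratio $\mu(B(z,r))/\nu(B(z,r))$ converges, as $r\to0$, to the Radon--Nikodym derivative at $z$ of the $\nu$-absolutely continuous part of $\mu$.
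\end{theorem}

For such $\nu$ it follows, as usual, that $\nu$-almost every point is a Lebesgue point of a given bounded Borel function, and that $\nu$-almost every point of a Borel set is a density point of that set. It also follows that, for a Borel set $A$ and $\lambda>0$,
\begin{equation}\label{eq:compare}
\limsup_{r\to0}\frac{\mu(B(z,r))}{\nu(B(z,r))}\ge\lambda\ \text{ for all }z\in A\quad\Longrightarrow\quad\mu(A)\ge\lambda\nu(A).
\end{equation}
If $\psi$ is a finite measure on $V_e$ and $M\psi(y)\coloneqq\sup_{r>0}r^{-h}\psi(B(y,r))$, the $5r$-covering lemma gives the maximal inequality
\begin{equation}\label{eq:maximal}
\sigma_e(\{M\psi>\lambda\})\le5^h\psi(V_e)/\lambda.
\end{equation}

\subsection{Blowups and uniform measures}
Weak* convergence of Radon measures, in duality with $C_c(\PP^n)$, is denoted by $\wto$. We fix a metric $\mathbf d$ which induces it. The set $\MM$ is compact, so the continuous functional
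\[
\FF(\mu)\coloneqq\min_{e\in\mathbb S^{n-1}}\mathbf d(\mu,\sigma_e)
\]
vanishes exactly on the flat measures. The rescalings of $\phi$ are the measures
\[
\phi_{z,r}(A)\coloneqq r^{-h}\phi(z+\delta_r(A)).
\]
They depend continuously on $(\phi,z,r)$ and satisfy $(\phi_{z,r})_{u,s}=\phi_{z+\delta_r(u),rs}$. The set $\Tan(\phi,z)$ of \emph{tangent measures} consists of the limits of $\phi_{z,r_k}$ along sequences $r_k\to0$. If $\Theta^*(\phi,z)<\infty$, every such sequence of rescalings has a convergent subsequence. A \emph{blowdown} of $\phi$ is a limit of $\phi_{0,R_k}$ along a sequence $R_k\to\infty$.

We shall often use that, if $\mu_k\wto\mu$, every point of $\supp\mu$ is the limit of a sequence of points $u_k\in\supp\mu_k$.

\begin{lemma}\label{lem:blowup}
Let $z$ be a $\phi$-density point of a Borel set $E$, with $\Theta^*(\phi,z)<\infty$. Let $r_k\to0$ and $\phi_{z,r_k}\wto\mu$. For every $u\in\supp\mu$ there are points $z_k\in E$ such that $\delta_{1/r_k}(z_k-z)\to u$. Consequently $\phi_{z_k,sr_k}\wto\mu_{u,s}$ for every $s>0$.
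\end{lemma}

\begin{proof}
For each $R$ we have $\phi(B(z,Rr_k)\setminus E)=o(r_k^h)$, so $(\phi\llcorner E)_{z,r_k}\wto\mu$. Hence every neighbourhood of $u$ meets $\delta_{1/r_k}(E-z)$ for all large $k$. The last assertion follows from the continuity of the rescalings.
\end{proof}

\begin{definition}
A Radon measure $\mu$ is \emph{uniform} if $0\in\supp\mu$ and $\mu(B(u,r))=r^h$ for all $u\in\supp\mu$ and $r>0$. The set of uniform measures is denoted by $\UU$.
\end{definition}

Clearly $\mu_{u,r}\in\UU$ whenever $\mu\in\UU$, $u\in\supp\mu$ and $r>0$. The next facts are standard.

\begin{lemma}\label{lem:uniform}
The following hold.
\begin{itemize}
\item[(i)] $\UU$ is compact.
\item[(ii)] If $\phi$ has unit density, then $\Tan(\phi,z)\subseteq\UU$ for $\phi$-almost every $z$.
\item[(iii)] Let $\mu\in\UU$ and let $W$ be a translate of a vertical hyperplane. If $\supp\mu\subseteq W$ or $W\subseteq\supp\mu$, then $\mu$ is flat.
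\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\nu_k\wto\nu$ and $\nu_k(B(0,s))\to s^h$ for all $s>0$. Then $\nu(U(0,s))\le s^h\le\nu(B(0,s))$ for all $s$, and therefore $\nu(B(0,s))=s^h$ for all $s$.

(i) A sequence in $\UU$ has locally bounded masses, so it has a subsequence $\mu_k\wto\mu$. Given $u\in\supp\mu$, take $u_k\in\supp\mu_k$ with $u_k\to u$, and apply the initial remark to $\mu_k$ and to $(\mu_k)_{u_k,1}$.

(ii) By Egorov's theorem, $\phi$-almost every $z$ belongs to, and is a density point of, a Borel set $E$ on which $r^{-h}\phi(B(\cdot,r))\to1$ uniformly. Apply the initial remark to the sequences $\phi_{z,r_k}$ and $\phi_{z_k,r_k}$ of Lemma \ref{lem:blowup}.

(iii) Let $\sigma_W$ be the translate of a flat measure whose support is $W$. Write $\{\mu,\sigma_W\}=\{\nu_1,\nu_2\}$ with $\supp\nu_1\subseteq\supp\nu_2$. The two measures agree on all balls centred on $\supp\nu_1$. By \eqref{eq:compare} the difference $\nu_2-\nu_1$ is non-negative, and it vanishes on arbitrarily large concentric balls. So $\mu=\sigma_W$, and $0\in W$ because $0\in\supp\mu$.
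\end{proof}

\subsection{Parabolic rectifiability}\label{sub:rect}
We adopt the definitions of \cite{MMP}, written in codimension $1$.

\begin{definition}\label{def:P}
A Radon measure $\phi$ is \emph{$\mathscr P_h$-rectifiable} if for $\phi$-almost every $z$ we have $0<\Theta_*(\phi,z)\le\Theta^*(\phi,z)<\infty$ and there is $w(z)\in\mathbb S^{n-1}$ such that $\Tan(\phi,z)\subseteq\{\lambda\sigma_{w(z)}:\lambda\ge0\}$.
\end{definition}

\begin{definition}
Let $K\subseteq V_e$ be compact and let $g\colon K\to\R$ be Lipschitz. The \emph{graph} of $g$ is the set $\{y+g(y)e:y\in K\}$. We say that $g$ has the \emph{Rademacher property} if for $\sigma_e$-almost every $y\in K$ there is $a\in\R^n$ such that
\begin{equation}\label{eq:rademacher}
g(y')-g(y)=\langle a,y'_H-y_H\rangle+o(\|y'-y\|)\qquad\text{as }K\ni y'\to y.
\end{equation}
A set is \emph{LG-rectifiable} of dimension $h$ if $\HH^h$-almost all of it is covered by countably many graphs of such functions, over possibly different vertical hyperplanes.
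\end{definition}

\section{Analyticity and the structure of uniform measures}\label{sec:analytic}

The function $N(z)\coloneqq\|z\|^4=(z_1^2+\dots+z_n^2)^2+z_T^2$ is a polynomial, so it is defined on $\C^{n+1}$. For $\mu\in\UU$ we set
\[
G_\mu(u)\coloneqq\int e^{-N(z-u)}\,d\mu(z),\qquad u\in\C^{n+1}.
\]
We denote by $\II(\mu)$ the set of entire functions on $\C^{n+1}$ which are real on $\R^{n+1}$ and vanish on $\supp\mu$. The next proposition follows \cite{KiP,CT}.

\begin{proposition}\label{prop:analytic}
Let $\mu\in\UU$.
\begin{itemize}
\item[(i)] $G_\mu$ is entire. If $\mu_k\wto\mu$ in $\UU$, then $G_{\mu_k}\to G_\mu$ locally uniformly, together with all derivatives.
\item[(ii)] On $\supp\mu$ the function $G_\mu$ equals a constant $\gamma>0$ which depends only on $n$.
\item[(iii)] If $u\in\PP^n$ and $F(u)=0$ for all $F\in\II(\mu)$, then $u\in\supp\mu$.
\end{itemize}
\end{proposition}

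\begin{proof}
For $u\in\supp\mu$ and any Borel function $f\ge0$, uniformity gives
\begin{equation}\label{eq:radial}
\int f(\|z-u\|)\,d\mu(z)=h\int_0^\infty f(r)r^{h-1}\,dr.
\end{equation}
This proves (ii). If $u$ ranges in a compact subset of $\C^{n+1}$, then $|N(z-u)-N(z)|\le C(1+\|z\|^3)$, and so $|e^{-N(z-u)}|\le C'e^{-\|z\|^4/2}$. By \eqref{eq:radial} the integrals defining $G_\mu(u)$ are bounded and have small tails, uniformly in such $u$ and in $\mu\in\UU$. Hence the functions $G_\mu$ are entire and locally uniformly bounded, and $G_{\mu_k}\to G_\mu$ pointwise. Cauchy's estimates then give (i).

By (ii), applied to $\mu_{0,r}$, the set $\II(\mu)$ contains the functions
\[
F_r(u)\coloneqq G_{\mu_{0,r}}(\delta_{1/r}(u))-\gamma=r^{-h}\int e^{-N(z-u)/r^4}\,d\mu(z)-\gamma,\qquad r>0.
\]
Let $u\in\PP^n$ be at distance $\rho>0$ from $\supp\mu$. For $r<1$ we have
\[
0\le F_r(u)+\gamma\le r^{-h}e^{-(r^{-4}-1)\rho^4}G_\mu(u).
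\]
So $F_r(u)\to-\gamma\neq0$ as $r\to0$, which proves (iii).
\end{proof}

We write $\nabla_H$ for the gradient in the variables $z_H$, and $\partial_T$ for the derivative in $z_T$.

\begin{proposition}\label{prop:regular}
For every $\mu\in\UU$ there are $u\in\supp\mu$ and $F\in\II(\mu)$ with $\nabla_HF(u)\neq0$. At such a point all the tangent measures of $\mu$ are flat.
\end{proposition}

\begin{proof}
Let $S\coloneqq\supp\mu$. For small $r$ the unit ball contains at least $cr^{-h-1}$ disjoint balls of radius $r$, and they cannot all have measure $r^h$. So $S\neq\PP^n$, and by Proposition \ref{prop:analytic}(iii) there is a non-zero $F\in\II(\mu)$. Some derivative of $F$ does not vanish at $0\in S$. Take a derivative of lowest order which is not in $\II(\mu)$, and replace $F$ by a derivative of the preceding order from which it is obtained. Then $F\in\II(\mu)$ and $\nabla F(u)\ne0$ for some $u\in S$.

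Suppose that $\nabla_HF$ vanishes on all of $S$. Then $\partial_TF(u)\neq0$, and for $z,z'\in S$ close to $u$ Taylor's formula gives
\[
0=\partial_TF(z)(z_T'-z_T)+O\bigl(|z_H'-z_H|^2+|z_T'-z_T|^2\bigr).
\]
Thus $|z_T'-z_T|\le C|z_H'-z_H|^2$, that is, $\|z'-z\|\le C'|z_H'-z_H|$. So a neighbourhood of $u$ in $S$ is a Lipschitz image of a subset of the Euclidean space $\R^n$, and hence it is $\HH^{n+1}$-null. This is impossible because $\mu\ll\HH^{n+1}$. The first assertion follows.

Now let $u\in S$ satisfy $\nabla_HF(u)\neq0$, and let $\mu_{u,r_k}\wto\nu$ with $r_k\to0$. For $v\in\supp\nu$ there are $v_k\to v$ with $u+\delta_{r_k}(v_k)\in S$, and so
\[
\langle\nabla_HF(u),v_H\rangle=\lim_{k\to\infty}r_k^{-1}F(u+\delta_{r_k}(v_k))=0.
\]
By Lemma \ref{lem:uniform}(i) and (iii), $\nu$ is flat.
\end{proof}

The expansion of Section \ref{sec:quadric} degenerates when $n=1$, so we treat this case now. The comparison of measures in the proof is the one used in \cite[Section 3]{MMP}.

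\begin{proposition}\label{prop:P1}
Every uniform measure on $\PP^1$ is flat.
\end{proposition}

\begin{proof}
Let $\mu\in\UU$. By Lemma \ref{lem:uniform}(iii) it is enough to find a vertical line in $\supp\mu$, so we may assume that the point given by Proposition \ref{prop:regular} is the origin. By the implicit function theorem, near $0$ the support lies on a smooth arc $\{(f(t),t):|t|<t_0\}$ with $f(0)=0$. Let $m$ be the image of $\frac12\,dt$ under $t\mapsto(f(t),t)$. Since $|f(t')-f(t)|^4=o(|t'-t|^2)$, we have $\Theta(m,\cdot)=1$ on the arc. By \eqref{eq:compare}, $\mu\le m$ near $0$. Hence, for small $r$,
\[
r^2=\mu(B(0,r))\le\tfrac12\,\mathcal L^1\bigl(\{t:f(t)^4+t^2\le r^4\}\bigr).
\]
The set on the right is a closed subset of $[-r^2,r^2]$, so it is the whole interval, and $f(\pm r^2)=0$. Therefore near $0$ the support lies on the vertical axis. The origin is not an isolated point of the support, because $\mu$ has no atoms. Thus every $F\in\II(\mu)$ vanishes on the whole axis, which is then contained in $\supp\mu$ by Proposition \ref{prop:analytic}(iii).
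\end{proof}

\section{Marstrand--Mattila criterion for measures with density}\label{sec:MM}

\begin{proof}[Proof of Theorem \ref{thm:MM}]
At $\phi$-almost every $z$ we have $\FF(\phi_{z,r})\to0$ as $r\to0$, and the diameter of $\Tan(\phi,z)$ equals the Borel function $\lim_{\rho\to0}\sup_{r,s<\rho}\mathbf d(\phi_{z,r},\phi_{z,s})$. Suppose that the theorem fails. By Egorov's theorem there is a compact set $E$ with $\phi(E)>0$ on which $\Theta(\phi,\cdot)=1$, this diameter is bounded away from $0$, and
\begin{itemize}
\item[(a)] $\sup_{z\in E}\FF(\phi_{z,r})\to0$ as $r\to0$.
\end{itemize}
The map $w\mapsto\sigma_w$ is even and uniformly continuous. So the bound on the diameter provides $\kappa\in(0,1)$ such that
\begin{itemize}
\item[(b)] for all $z\in E$ and $e\in\mathbb S^{n-1}$ there is $\sigma_w\in\Tan(\phi,z)$ with $|\langle w,e\rangle|\le\kappa$.
\end{itemize}

\smallskip
\textit{Step 1: a good point in the projection.}
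Fix a density point $z_0\in E$ of $E$ and radii $r_k\to0$ such that $\phi_{z_0,r_k}\wto\sigma_e$ for some $e$. We drop the index $e$ from $\sigma_e$, $V_e$ and $\pi_e$, and we set
\begin{gather*}
D\coloneqq V\cap B(0,1),\qquad E_k\coloneqq\delta_{1/r_k}(E-z_0)\cap B(0,2),\qquad\phi_k\coloneqq\phi_{z_0,r_k}\llcorner B(0,2),\\
\psi_k\coloneqq\pi_\#\phi_k,\qquad\psi_k'\coloneqq\pi_\#\bigl(\phi_k\llcorner(\PP^n\setminus E_k)\bigr).
\end{gather*}
Then $\limsup_k\psi_k(D)\le\sigma(D)=1$, $\psi_k(V)\to2^h$ and $\psi_k'(V)\to0$. Fix $\Lambda>10^h/(1-\kappa)$. By \eqref{eq:compare} and \eqref{eq:maximal}, the subsets of $D$ on which
\[
\Theta^*(\psi_k,\cdot)\ge1/\kappa,\qquad M\psi_k>\Lambda,\qquad M\psi_k'>1/2
\]
have $\sigma$-measure at most $\kappa+o(1)$, $10^h/\Lambda+o(1)$ and $o(1)$, respectively. For large $k$ they do not cover $D$, so there is $y_k\in D$ with
\begin{equation}\label{eq:good}
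\Theta^*(\psi_k,y_k)<1/\kappa,\qquad M\psi_k(y_k)\le\Lambda,\qquad M\psi_k'(y_k)\le1/2.
\end{equation}

Choose $z_k\in E_k$ such that $\rho_k\coloneqq\dist(y_k,\pi(E_k))=\|y_k-\pi(z_k)\|$. Passing to a subsequence, we have $y_k\to y\in D$ and $z_k\to z$. By Lemma \ref{lem:blowup}, $y$ is a limit of points of $E_k$, so $\rho_k\to0$ and $\pi(z)=y$. By (a), the measure $\sigma_{z,1}=\lim_k(\phi_{z_0,r_k})_{z_k,1}$ is flat, so $z\in V$. Thus $z=y$, and we may assume that $B(z_k,1/2)\subseteq B(0,2)$ for all $k$. In particular, the restriction to $B(0,2)$ in the definition of $\phi_k$ does not affect the blowups at $z_k$ taken below.

\smallskip
\textit{Step 2: $\rho_k>0$ for every $k$.}
Suppose that $\pi(z_k)=y_k$. By (b) there are $s_i\to0$ such that $(\phi_k)_{z_k,s_i}\wto\sigma_w$ as $i\to\infty$, with $|\langle w,e\rangle|\le\kappa$. Lower semicontinuity on open sets and \eqref{eq:tilt} give
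\[
\Theta^*(\psi_k,y_k)\ge\liminf_{i\to\infty}\,(\phi_k)_{z_k,s_i}\bigl(\pi^{-1}(U(0,1))\bigr)\ge\sigma_w\bigl(\pi^{-1}(U(0,1))\bigr)\ge1/\kappa,
\]
contrary to \eqref{eq:good}.

\smallskip
\textit{Step 3: blowup at the scale $\rho_k$.}
By (a), along a further subsequence $(\phi_k)_{z_k,\rho_k}\wto\sigma_w$ for some $w$, and the points $v_k\coloneqq\delta_{1/\rho_k}(y_k-\pi(z_k))$ converge to some $v\in V$ with $\|v\|=1$. For every $\lambda>0$ we have
\begin{equation}\label{eq:cylinder}
\begin{split}
\sigma_w\bigl(\pi^{-1}(U(v,\lambda))\bigr)&\le\liminf_{k\to\infty}\,(\phi_k)_{z_k,\rho_k}\bigl(\pi^{-1}(U(v_k,\lambda))\bigr)\\
&=\liminf_{k\to\infty}\rho_k^{-h}\psi_k\bigl(U(y_k,\lambda\rho_k)\bigr).
\end{split}
\end{equation}
For $\lambda=2$ the right-hand side is at most $2^h\Lambda$ by \eqref{eq:good}, so \eqref{eq:tilt} forces $\langle w,e\rangle\neq0$. Then for $\lambda=1$ the left-hand side is at least $1$, again by \eqref{eq:tilt}. However, $U(y_k,\rho_k)$ does not meet $\pi(E_k)$, so $\psi_k$ and $\psi_k'$ agree on this ball. By \eqref{eq:good}, for $\lambda=1$ the right-hand side of \eqref{eq:cylinder} is therefore at most $1/2$, a contradiction.
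\end{proof}

\section{Uniform measures and the two sheets of a quadric}\label{sec:quadric}

\subsection{The quadric containing the support}
To each $\nu\in\UU$ we associate the polynomial
\[
P_\nu(u)\coloneqq\tfrac12\bigl\langle\nabla_H^2G_\nu(0)u_H,u_H\bigr\rangle+\partial_TG_\nu(0)\,u_T.
\]
By Proposition \ref{prop:analytic}(i), its coefficients depend continuously on $\nu$.

\begin{lemma}\label{lem:quadric}
If $\nu$ is a blowdown of $\mu\in\UU$, there is $b\in\R^n$ such that
\[
\langle b,u_H\rangle+P_\nu(u)=0\qquad\text{for all }u\in\supp\mu.
\]
\end{lemma}

\begin{proof}
Let $\nu_k\coloneqq\mu_{0,R_k}\wto\nu$ with $R_k\to\infty$, and fix $u\in\supp\mu$. Both $0$ and $\delta_{1/R_k}(u)$ belong to $\supp\nu_k$. Proposition \ref{prop:analytic} and Taylor's formula give
\[
0=R_k^2\bigl[G_{\nu_k}(\delta_{1/R_k}(u))-G_{\nu_k}(0)\bigr]=\bigl\langle R_k\nabla_HG_{\nu_k}(0),u_H\bigr\rangle+P_{\nu_k}(u)+O(R_k^{-1}).
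\]
So the linear forms $\langle R_k\nabla_HG_{\nu_k}(0),\cdot\rangle$ converge at $u_H$ to $-P_\nu(u)$. They therefore converge to a linear form on the span of $\{u_H:u\in\supp\mu\}$, and we let $b$ be a vector which represents it.
\end{proof}

\subsection{Continuation from one sheet to the other}
In the rest of this section $n\ge2$, and $V$, $\pi$, $\sigma$ stand for $V_{e_1}$, $\pi_{e_1}$, $\sigma_{e_1}$. We write the points of $\PP^n$ as $(z_1,y)$, where $y=(y_H,y_T)\in\R^{n-1}\times\R$ is identified with a point of $V$. Let $\mathcal Q$ be the finite-dimensional space of the real polynomials of the form $p(y_H)+\tau y_T$, with $\deg p\le2$ and $\tau\in\R$.

\begin{lemma}\label{lem:sheets}
Let $\ell$ be a real affine function of $y_H$, let $q\in\mathcal Q$, and let $D$ be an open ball of $V$ on whose closure $q>0$. Define
\[
\Gamma^\pm\coloneqq\bigl\{\bigl(\ell(y)\pm\sqrt{q(y)},\,y\bigr):y\in D\bigr\}.
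\]
If $\mu\in\UU$ is not flat and $\mu(\Gamma^+\cup\Gamma^-)>0$, then $\Gamma^+\cup\Gamma^-\subseteq\supp\mu$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be one of the two sheets with $\mu(\Gamma)>0$. It is the graph over $D$ of $\ell+f$, where $f=\sqrt q$ or $f=-\sqrt q$. The map $y\mapsto(\ell(y)+f(y),y)$ is Lipschitz on $D$ and $\mu\ll\HH^h$, so $\pi(\Gamma\cap\supp\mu)$ has positive $\sigma$-measure. For $F\in\II(\mu)$, the real-analytic function $y\mapsto F(\ell(y)+f(y),y)$ vanishes on this set, and hence on all of the connected open set $D$. Thus
\begin{equation}\label{eq:vanish}
\text{every }F\in\II(\mu)\text{ vanishes on }\Gamma.
\end{equation}

Fix $F\in\II(\mu)$. Separating the even and the odd powers of $\zeta$, we write
\[
F(\ell(y)+\zeta,y)=F_0(\zeta^2,y)+\zeta F_1(\zeta^2,y),\qquad(\zeta,y)\in\C\times\C^n,
\]
with $F_0$ and $F_1$ entire. The functions $\alpha(y)\coloneqq F_0(q(y),y)$ and $\beta(y)\coloneqq F_1(q(y),y)$ are entire on $\C^n$, and
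\[
F(\ell(y)\pm f(y),y)=\alpha(y)\pm f(y)\beta(y)\qquad\text{for }y\in D.
\]
By \eqref{eq:vanish}, $\alpha=-f\beta$ on $D$. We claim that $\beta\equiv0$. It then follows that $F$ vanishes on both sheets, and since $F$ is arbitrary the lemma follows from Proposition \ref{prop:analytic}(iii).

Suppose that $\beta\not\equiv0$. The identity $\alpha^2=q\beta^2$ holds on the open subset $D$ of $\R^n$, and hence on $\C^n$. So $-\alpha/\beta$ is holomorphic on $\C^n\setminus\{\beta=0\}$ and has modulus $|q(y)|^{1/2}\le C(1+|y|)$ there. By Riemann's extension theorem \cite[Chapter I, Section C]{GR}, a function which is holomorphic off the zero set of a non-zero entire function, and locally bounded near that set, has an entire extension. By Liouville's theorem the extension $\tilde f$ of $-\alpha/\beta$ is affine. By continuity it agrees with $f$ on $D$, so its coefficients are real. It does not depend on $y_T$, because $\tilde f^2=q$ has no term in $y_T^2$.

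Therefore $\Gamma$ is a relatively open subset of a translate $W$ of a vertical hyperplane. By \eqref{eq:vanish} and analyticity, every element of $\II(\mu)$ vanishes on $W$. Hence $W\subseteq\supp\mu$, and $\mu$ is flat by Lemma \ref{lem:uniform}(iii). This contradicts the hypothesis and proves the claim.
\end{proof}

\subsection{The gap between flat and non-flat measures}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
By Proposition \ref{prop:P1} we may assume that $n\ge2$. If the theorem fails, there are non-flat measures $\mu_j\in\UU$ with blowdowns $\nu_j$ such that $\FF(\nu_j)\to0$. After passing to a subsequence and rotating the variables $z_H$, we have $\nu_j\wto\sigma$. For real $u$, the translation invariance of $\sigma$ gives
\[
G_\sigma(u)=\int_Ve^{-(u_1^2+|y_H|^2)^2-y_T^2}\,d\sigma(y).
\]
Hence $P_\sigma(u)=-cu_1^2$, where $c\coloneqq2\int|y_H|^2e^{-\|y\|^4}\,d\sigma(y)$ is positive because $n\ge2$.

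By Lemma \ref{lem:quadric}, a polynomial $\langle b_j,u_H\rangle+P_{\nu_j}(u)$ vanishes on $\supp\mu_j$. If we replace $\mu_j$ by $(\mu_j)_{0,R}$, which is again uniform and not flat, then $b_j$ is replaced by $b_j/R$. Taking $R$ large along the sequence that defines $\nu_j$, we may therefore assume that
\[
\mu_j\wto\sigma\qquad\text{and}\qquad b_j\to0.
\]
Our polynomials now converge to $-cu_1^2$. For large $j$ we divide by the coefficient of $u_1^2$ and complete the square, obtaining
\begin{equation}\label{eq:square}
\supp\mu_j\subseteq\bigl\{(z_1,y):(z_1-\ell_j(y))^2=q_j(y)\bigr\}.
\end{equation}
Here $\ell_j$ is an affine function of $y_H$, $q_j\in\mathcal Q$, and the coefficients of both tend to $0$.

Since $\mu_j$ is not flat, $q_j\not\equiv0$ by Lemma \ref{lem:uniform}(iii). Fix a norm $|\cdot|_{\mathcal Q}$ on $\mathcal Q$. Along a subsequence, $q_j/|q_j|_{\mathcal Q}$ converges to a non-zero polynomial. Let $D$ be an open ball of $V$ on whose closure this limit has no zeros. Then $q_j$ has no zeros on $\overline D$ for large $j$. The boundary of the cylinder $Z\coloneqq(-1,1)\times D$ is $\sigma$-null, so
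\begin{equation}\label{eq:mass}
\mu_j(Z)\to\sigma(D)>0.
\end{equation}
By \eqref{eq:square} and \eqref{eq:mass}, for large $j$ we must have $q_j>0$ on $\overline D$. The graphs $\Gamma_j^\pm$ of $\ell_j\pm\sqrt{q_j}$ over $D$ are then disjoint, they lie in $Z$, and they cover $Z\cap\supp\mu_j$. Lemma \ref{lem:sheets} yields
\[
Z\cap\supp\mu_j=\Gamma_j^+\cup\Gamma_j^-.
\]

Let $y\in D$, and let $z$ be the point of $\Gamma_j^+$ with $\pi(z)=y$. For small $r$ the set $B(z,r)\cap\supp\mu_j$ is contained in $\Gamma_j^+$. Since $\pi$ is $1$-Lipschitz,
\[
\pi_\#(\mu_j\llcorner\Gamma_j^+)(B(y,r))\ge\mu_j(B(z,r))=r^h=\sigma(B(y,r)).
\]
So $\mu_j(\Gamma_j^+)\ge\sigma(D)$ by \eqref{eq:compare}, and the same holds for $\Gamma_j^-$. Thus $\mu_j(Z)\ge2\sigma(D)$ for all large $j$, which contradicts \eqref{eq:mass}.
\end{proof}

\section{Proof of the density theorem}\label{sec:proof}

\subsection{Flatness of the tangents}
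The passage from the gap theorem to the flatness of the tangents is due to Preiss \cite{Pre}; see also \cite[Chapter 6]{DeL}.

\begin{proposition}\label{prop:flat}
If $\phi$ has unit density, then $\Tan(\phi,z)\subseteq\MM$ for $\phi$-almost every $z$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:liminf}
\liminf_{r\to0}\FF(\phi_{z,r})=0\qquad\text{for $\phi$-almost every }z.
\end{equation}
Otherwise, for some $\eta>0$ the closed set $E\coloneqq\{z:\FF(\phi_{z,r})\ge\eta\text{ for all }0<r<\eta\}$ has positive measure. By Lemma \ref{lem:uniform}(ii) there is a density point of $E$ at which $\phi$ has density $1$ and a tangent $\mu\in\UU$. Lemma \ref{lem:blowup} gives $\FF(\mu_{u,s})\ge\eta$ for all $u\in\supp\mu$ and $s>0$. This contradicts Proposition \ref{prop:regular}.

Now fix a point $z$ at which $\Theta(\phi,z)=1$, $\Tan(\phi,z)\subseteq\UU$, and \eqref{eq:liminf} holds. We must show that the continuous function $f(r)\coloneqq\FF(\phi_{z,r})$ tends to $0$ as $r\to0$. If it does not, choose $0<\varepsilon<\limsup_{r\to0}f(r)$ so small that $\{\FF\le\varepsilon\}$ is contained in the neighbourhood $\mathcal N$ of Theorem \ref{thm:gap}. Take $r_k\to0$ with $f(r_k)<\varepsilon$ and $f(r_k)\to0$. Let $s_k$ be the largest $s<r_k$ with $f(s)=\varepsilon$, so that $f\le\varepsilon$ on $[s_k,r_k]$. Along a subsequence $\phi_{z,s_k}\wto\mu\in\UU$. Since $\FF(\mu)=\varepsilon$, the measure $\mu$ is not flat.

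If a subsequence of $r_k/s_k$ converged to some $R<\infty$, then $\mu_{0,R}$ would be flat, and so would $\mu$. Hence $r_k/s_k\to\infty$, and
\[
\FF(\mu_{0,R})=\lim_{k\to\infty}f(Rs_k)\le\varepsilon\qquad\text{for every }R\ge1.
\]
By compactness $\mu$ has a blowdown, and this blowdown lies in $\mathcal N$. So $\mu$ is flat by Theorem \ref{thm:gap}, a contradiction.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(iii)$\Rightarrow$(i). The density $\theta\coloneqq\Theta(\phi,\cdot)$ is finite almost everywhere, so $\phi\ll\HH^h$. Fix $j\geq1$. Let $f\coloneqq1/\theta$ on $\{\theta\ge1/j\}$ and $f\coloneqq0$ elsewhere, and set $\phi'\coloneqq f\phi$. If $z$ is a Lebesgue point of $f$ with $1/j\le\theta(z)<\infty$, then $\phi'_{z,r}-\theta(z)^{-1}\phi_{z,r}\to0$ in total variation on bounded sets as $r\to0$. Hence $\Theta(\phi',z)=1$ and $\Tan(\phi,z)=\theta(z)\Tan(\phi',z)$. In particular $\phi'$ has unit density. By Proposition \ref{prop:flat} and Theorem \ref{thm:MM}, for $\phi$-almost every $z\in\{\theta\ge1/j\}$ there is $w(z)$ such that $\Tan(\phi,z)=\{\theta(z)\sigma_{w(z)}\}$. Since $j$ is arbitrary, (i) follows.

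\smallskip
(i)$\Rightarrow$(ii). We can cover $\phi$-almost all of $\PP^n$ by countably many compact sets $E$ with two properties: the conditions of Definition \ref{def:P} hold at every point of $E$, and there is $c>0$ such that $\phi(B(z,r))\ge cr^h$ for all $z\in E$ and $r<c$. For such a set $E$ and every $z\in E$ we claim that
\begin{equation}\label{eq:tangent}
\langle w(z),z_H'-z_H\rangle=o(\|z'-z\|)\qquad\text{as }E\ni z'\to z.
\end{equation}
Indeed, let $z_k\in E\setminus\{z\}$ tend to $z$, and put $r_k\coloneqq\|z_k-z\|$. Along a subsequence, $\delta_{1/r_k}(z_k-z)\to u$ and $\phi_{z,r_k}\wto\mu$. The lower bound at the points $z_k$ gives $\mu(B(u,s))\ge cs^h$ for all $s>0$. So $u\in\supp\mu\subseteq V_{w(z)}$, which proves \eqref{eq:tangent}.

Let $e$ range in a countable dense subset of $\mathbb S^{n-1}$, and let $j\ge1$. By \eqref{eq:tangent}, $E$ is covered by the compact sets
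\[
E_{e,j}\coloneqq\bigl\{z\in E:|\langle e,z_H'-z_H\rangle|\le\tfrac12\|z'-z\|\text{ for all }z'\in E\cap U(z,1/j)\bigr\}.
\]
Each $E_{e,j}$ is a finite union of compact sets $\Gamma$ of diameter less than $1/j$. For $z,z'\in\Gamma$ the triangle inequality gives $\|z'-z\|\le2\|\pi_e(z')-\pi_e(z)\|$. So $\Gamma$ is the graph of a $1$-Lipschitz function $g$ on the compact set $K\coloneqq\pi_e(\Gamma)$. For $z=y+g(y)e$ and $w=w(z)$, formula \eqref{eq:tangent} becomes
\[
\langle w,y_H'-y_H\rangle+\langle w,e\rangle\bigl(g(y')-g(y)\bigr)=o(\|y'-y\|)\qquad\text{as }K\ni y'\to y.
\]
If $\langle w,e\rangle\ne0$, this gives \eqref{eq:rademacher}. If $\langle w,e\rangle=0$, it shows that $K\cap B(y,r)$ lies in a slab of $V_e$ of width $o(r)$, so that $y$ is not a $\sigma_e$-density point of $K$. Hence $g$ has the Rademacher property, and (ii) follows.

\smallskip
(ii)$\Rightarrow$(iii). Let $\Gamma$ be the graph of a Lipschitz function $g$ with the Rademacher property on a compact set $K\subseteq V_e$. It is enough to prove (iii) at $\phi$-almost every point of $\Gamma$. Put $\Phi(y)\coloneqq y+g(y)e$ and $m\coloneqq\Phi_\#(\sigma_e\llcorner K)$. For $y\in K$, the quantity $r^{-h}m(B(\Phi(y),r))$ is the $\sigma_e$-measure of the set of those $v\in V_e\cap B(0,1)$ for which
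\[
y+\delta_r(v)\in K\qquad\text{and}\qquad\Bigl\|v+\frac{g(y+\delta_r(v))-g(y)}{r}\,e\Bigr\|\le1.
\]
Suppose that $y$ is a $\sigma_e$-density point of $K$ at which \eqref{eq:rademacher} holds. As $r\to0$, the first condition fails on a set of vanishing measure, and outside that set the difference quotient converges uniformly to $\langle a,v_H\rangle$. By homogeneity, the measure of $\{v\in V_e:\|v+\langle a,v_H\rangle e\|\le s\}$ is proportional to $s^h$. Therefore
\[
\Theta(m,\Phi(y))=\sigma_e\bigl(\{v\in V_e:\|v+\langle a,v_H\rangle e\|\le1\}\bigr)\in(0,\infty).
\]
So $m$ has positive and finite density $m$-almost everywhere.

Since $\Phi$ is Lipschitz and $\phi\ll\HH^h$, we have $\phi\llcorner\Gamma\ll m$. Thus $\phi\llcorner\Gamma$ is the $m$-absolutely continuous part of $\phi$. By Theorem \ref{thm:diff}, the ratio $\phi(B(z,r))/m(B(z,r))$ has a positive and finite limit at $\phi$-almost every $z\in\Gamma$. Multiplying it by $r^{-h}m(B(z,r))$, we obtain (iii).
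\end{proof}

\end{document}
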